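\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}

\title{Which Integrable Maps of the Plane Are Manin Transformations:\\ A Classification of Manin Involutions with Involution Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every cubic pencil and every involution curve we decide whether the Manin involution is of De Jonqui\`eres, Geiser or Bertini type. A general pencil carries exactly 256 conjugacy classes, and every birational involution of the plane occurs for some pencil. We characterise the integrable maps that are conjugate to Manin transformations, and those that are compositions of two involutions; some integrable maps are neither. For a general pencil the number of classes of involution curves grows as the cube of the degree, not linearly.
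\end{abstract}

\noindent{\it Key words:} integrable map of the plane; Manin transformation; involution curve; Halphen pencil; reversibility

\noindent{\it 2020 Mathematics Subject Classification:} 14E05; 14E07; 14J27; 37J70

\section{Introduction}

For a birational map of the plane, integrability amounts to having an invariant measure and a pencil of invariant curves. Many examples are made by composing two involutions. The model is the QRT map \cite{QRT}, which acts as a translation on a rational elliptic surface \cite{Dui,Tsu}. Birational involutions themselves are known up to conjugacy: each is of De Jonqui\`eres, Geiser or Bertini type \cite{BB,Ber}. One would like to know which involutions the geometric constructions produce, and which integrable maps are reached by composing them.

Let
\begin{equation}\label{P}
P(C):\quad F(u,v)-C\,G(u,v)=0
\end{equation}
be a pencil whose general member is an irreducible cubic. For a smooth point $q$ of a cubic, the $q$-switch exchanges the two other points of the cubic on each line through $q$. Taking for $q$ a base point gives the involutions of Manin \cite{Man}. Van der Kamp \cite{vdK} allowed $q$ to move with $C$ along an \emph{involution curve} $Q$. This gives a Manin involution $\iota_Q$, and a non-trivial composition of two of these is a \emph{Manin transformation}. He exhibited several classes of involution curves and left open the birational type of $\iota_Q$. Measure preservation was checked in examples. A search up to degree 14 indicated two classes in each degree for singular pencils, and a linearly growing number for non-singular ones. It is also stated in \cite{vdK}, with reference to \cite{JRV}, that every birational map preserving a pencil is a composition of two involutions.

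A different construction cuts the cubics with a second pencil, of rational curves \cite{PSWZ}. Alonso and Suris \cite{AS} recently gave it a general form, for base points in general position. Involutions obtained in this way are always of De Jonqui\`eres type, and in \cite{PSWZ} the classical Manin involution of a general pencil is identified as having a fixed curve of genus 3. For Halphen pencils of index 2, involutions were constructed by Wei \cite{Wei}.

In this paper we settle the questions left in \cite{vdK} and determine the exact range of the construction. Theorems~\ref{sing} and~\ref{main} give the type of $\iota_Q$ for all pencils, including those with reducible members or infinitely near base points. For a general pencil, the set of base points at which the multiplicity of $Q$ has the same parity as $\deg Q$ is a complete conjugacy invariant (Theorem~\ref{256}). Every birational involution of the plane is conjugate to some $\iota_Q$ (Corollary~\ref{all}). Theorem~\ref{manin} characterises Manin transformations among integrable maps with invariant curves of any degree. Theorem~\ref{rev} does the same for compositions of two involutions, and shows that the statement quoted above fails for Halphen pencils of every index $m\ge3$. In Appendix~\ref{count} we confirm the count for singular pencils, and show that for a general pencil the number of classes of degree $M$ is of order $M^3$.

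Several ingredients are known. The dictionary between sections, translations and involutions is in \cite{Dui,JRV,Man}. For surfaces with twelve nodal fibres, a curve of genus 4 and $120+135$ curves of genus 3 with the same twelve branch points were studied by Vakil \cite{Vak}; these are the fixed curves in the generic case of Corollary~\ref{unnodal}. Halphen pencils of higher index occur in the classification of integrable maps in \cite{CT}, and their automorphism groups are studied in \cite{DM}. We work over $\C$, and conjugacy means birational conjugacy.

\section{A quartic involution curve for a pencil with a reducible member}\label{ex}

The non-singular pencil used in \cite[Section~3.2]{vdK} has base points
\begin{gather*}
b_0=(0,0),\quad b_1=(2,-1),\quad b_2=(1,4),\quad b_3=(0,-2),\quad b_4=(5,3),\\
b_5=(3,1),\quad b_6=(-2,3),\quad b_7=(-3,1),\quad
b_8=\Big(\frac{126933249}{5530213},\frac{75665173}{5530213}\Big).
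\end{gather*}
The quartic $B$ with a triple point at $b_0$ and simple points at $b_1,\dots,b_8$ is an involution curve, and $\iota_B$ is presented there as a Bertini involution. On each cubic, $B$ cuts out the residual point of the tangent at $b_0$, so $\iota_B$ is the reflection $x\mapsto 2b_0-x$ in the group law.

\begin{table}[h]\centering
\caption{Slopes of the lines $b_ib_j$. The last column is rounded.}\label{slopes}
\vspace{1ex}
\begin{tabular}{c|cccccccc}
\hline
 & $b_1$ & $b_2$ & $b_3$ & $b_4$ & $b_5$ & $b_6$ & $b_7$ & $b_8$\\
\hline
$b_0$ & $-1/2$ & $4$ & $\infty$ & $3/5$ & $1/3$ & $-3/2$ & $-1/3$ & $0.596$\\
$b_1$ & & $-5$ & $1/2$ & $4/3$ & $2$ & $-1$ & $-2/5$ & $0.701$\\
$b_2$ & & & $6$ & $-1/4$ & $-3/2$ & $1/3$ & $3/4$ & $0.441$\\
$b_3$ & & & & $1$ & $1$ & $-5/2$ & $-1$ & $0.683$\\
$b_4$ & & & & & $1$ & $0$ & $1/4$ & $0.595$\\
$b_5$ & & & & & & $-2/5$ & $0$ & $0.636$\\
$b_6$ & & & & & & & $2$ & $0.428$\\
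\hline
\end{tabular}
\end{table}

Only one row of Table~\ref{slopes} has a repeated entry, so $b_3$, $b_4$, $b_5$ is the only collinear triple. A line is a component of a member exactly when it contains three base points. Hence the pencil has one reducible member, the union of the line $v=u-2$ and an irreducible conic.

For a general pencil, the reflection $x\mapsto 2b_0-x$ fixes a triple cover of the $C$-line with twelve branch points, which has genus 4. Here the reducible member removes two branch points and the genus is 3. As Theorem~\ref{main} will show, $\iota_B$ is conjugate to a Geiser involution, and not to a Bertini involution. So the degree and multiplicities of an involution curve do not by themselves determine the type.

\section{Birational types of Manin involutions}

We use Bertini's classification in the form proved in \cite{BB}. A birational involution $\iota$ fixes pointwise at most one irrational curve. Let $g(\iota)$ be its geometric genus, with $g(\iota)=0$ if there is no such curve. Two involutions are conjugate if and only if both have $g=0$ or their irrational fixed curves are birational. The type is De Jonqui\`eres if $g\le1$ or the curve is hyperelliptic. Otherwise it is Geiser ($g=3$) or Bertini ($g=4$). The last two types are represented by the covering involutions of the anticanonical map of a del Pezzo surface of degree 2, and of the bi-anticanonical map of one of degree 1.

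\begin{Definition}[cf.\ \cite{vdK}]
An \emph{involution curve} is an irreducible curve $Q$ whose intersection numbers with a general member of $P(C)$ at the base points add up to $3\deg Q-1$. A base point at which the general member is smooth counts as an involution curve of degree 0.
\end{Definition}

Put $K=\C(C)$ and regard \eqref{P} as one cubic $\cE$ over $K$. Birational maps of the plane that preserve each member of the pencil are the same as birational automorphisms of $\cE$ over $K$.

\begin{Lemma}\label{dict}
Involution curves $Q$ correspond bijectively to smooth $K$-points $q$ of $\cE$. The involutions $\iota_Q$ are exactly the maps $x\mapsto d-x$ with $d\in\Pic^2\cE$. The Manin transformations are exactly the translations $x\mapsto x+p$ with $0\ne p\in\Pic^0\cE$.
\end{Lemma}

\begin{proof}
For $\deg Q>0$ the definition says that $F/G$ has degree one on $Q$. Its inverse is a non-constant $K$-point, and each such point traces out an involution curve. The constant $K$-points are the base points, and by Bertini's theorem a singular point of $\cE$ is constant. Smooth $K$-points exist: take a base point if $\cE$ is smooth, and project from the double point if it is not.

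By Riemann--Roch, smooth points are in bijection with line bundles of degree one. If $h$ is the class of a line, then $x+\iota_Q(x)+q=h$. So $\iota_Q(x)=d-x$, where $d=h-q$ runs through $\Pic^2\cE$. Finally $\iota_{Q'}\circ\iota_Q(x)=x+q-q'$.
\end{proof}

\subsection{Birational types for singular cubic pencils}

Suppose that the general member has a double point, placed at $b_0=(0,0)$. Then $F-CG=\Phi_2+\Phi_3$, where $\Phi_k$ is homogeneous of degree $k$ in $u$, $v$ and of degree at most one in $C$. The slope $s=v/u$ identifies the smooth locus of $\cE$ with the complement in $\PP^1_K$ of the roots of $\Phi_2$, and $(C,s)$ are birational coordinates on the plane. The pencil is \emph{nodal} if the two roots are distinct, and \emph{cuspidal} otherwise.

\begin{Lemma}\label{pgl}
For a nodal pencil, the $\iota_Q$ are the elements of ${\rm PGL}_2(K)$ that exchange the roots of $\Phi_2$, and the translations are those that fix both roots. For a cuspidal pencil, they are respectively the involutions and the unipotent elements that fix the double root.
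\end{Lemma}

\begin{proof}
Over $\overline K$, a M\"obius coordinate $z$ sends the roots to $\{0,\infty\}$, or to $\infty$, and turns the group law into multiplication, or addition. The listed maps become $c/z$, $cz$ and $c-z$, $c+z$. If such a map is defined over $K$, then so is the class $d$ or $p$, as one sees by evaluating at a $K$-point.
\end{proof}

\begin{Theorem}\label{sing}
For a singular pencil every $\iota_Q$ is of De Jonqui\`eres type. If the pencil is cuspidal, then $g(\iota_Q)=0$. If it is nodal, then every De Jonqui\`eres involution is conjugate to some $\iota_Q$ of this one pencil.
\end{Theorem}

\begin{proof}
An involution in ${\rm PGL}_2(K)$ is given by a traceless matrix $S$. Its fixed points have coordinates in $K(\sqrt{-\det S})$, so an irrational fixed curve is birational to $y^2=-\det S$. This gives the first claim. In the cuspidal case one fixed point is defined over $K$, hence so is the other, and $g=0$.

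In the nodal case let $N$ be a traceless matrix over $K$ whose eigenlines are the roots of $\Phi_2$; then $\det N\neq0$. The traceless matrices anticommuting with $N$ form the orthogonal complement of $N$ for the non-degenerate form $-\det$. The invertible ones exchange the eigenlines, so they give Manin involutions. By Tsen's theorem every ternary quadratic form over $K$ is isotropic, so a non-degenerate binary form represents every $r\in K^*$. Hence every curve $y^2=r(C)$ is the fixed curve of some $\iota_Q$.
\end{proof}

\subsection{Birational types for non-singular cubic pencils}

Now let $\cE$ be smooth. Blowing up the nine base points $b_0,\dots,b_8$, which may be infinitely near, gives a relatively minimal elliptic surface $X$; see \cite{SS} for the standard facts used below. Its Picard group has the basis $H,E_0,\dots,E_8$, and the class of a fibre is $\delta=3H-\sum E_i=-K_X$. The restriction $\Pic X\to\Pic\cE$ is surjective, and its kernel $V$ is spanned by the components of the fibres.

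An involution curve of degree $M$ gives a section $Q=MH-\sum m_iE_i$, with $Q\cdot\delta=1$ and $Q^2=-1$. The class
\[
D=H-Q,\qquad D\cdot\delta=2,\qquad D^2=-2M,
\]
restricts to $d$. We call $Q$ \emph{tangential} if $q$ is the residual point of the tangent to $\cE$ at a $K$-point, that is, if $d\in2\Pic\cE$. Equivalently $D\in 2\Pic X+V$, which is a condition on parities only.

Since $X$ is relatively minimal, $\iota_Q$ is an automorphism of $X$, and its fixed locus is smooth. Fixed components of fibres are rational. The other fixed curves form a smooth curve $Z$ of degree 4 over the $C$-line, given by $2x=d$. Let $c$ be the number of components of $Z$. For a singular fibre $f$, let $w_f$ be as in Table~\ref{kod}. Put $\eta_f=0$ if $\iota_Q$ maps some component of multiplicity one of $f$ to itself, and $\eta_f=1$ otherwise.

\begin{table}[h]\centering
\caption{The Euler number $e$, the order $o$ of the monodromy modulo 2, and $w=(e-o+1)/2$.}\label{kod}
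\vspace{1ex}
\begin{tabular}{c|cccccccccc}
\hline
 & ${\rm I}_{2k}$ & ${\rm I}_{2k+1}$ & II & III & IV & ${\rm I}^*_{2k}$ & ${\rm I}^*_{2k+1}$ & ${\rm IV}^*$ & ${\rm III}^*$ & ${\rm II}^*$\\
\hline
$e$ & $2k$ & $2k+1$ & 2 & 3 & 4 & $2k+6$ & $2k+7$ & 8 & 9 & 10\\
$o$ & 1 & 2 & 3 & 2 & 3 & 1 & 2 & 3 & 2 & 3\\
$w$ & $k$ & $k$ & 0 & 1 & 1 & $k+3$ & $k+3$ & 3 & 4 & 4\\
\hline
\end{tabular}
\end{table}

\begin{Theorem}\label{main}
Let $Q$ be an involution curve of degree $M\ge0$ for a non-singular cubic pencil. Then
\begin{equation}\label{genus}
g(\iota_Q)=c+2-\sum_f(w_f-\eta_f).
\end{equation}
The involution $\iota_Q$ is of Bertini type if and only if $Q$ is tangential and $X$ has no reducible fibre. It is of Geiser type if and only if either
\begin{itemize}\itemsep=0pt
\item[{\rm(a)}] $Q$ is tangential and $X$ has exactly one reducible fibre, which has two or three components, or
\item[{\rm(b)}] $M$ is odd and every reducible fibre has two components, each having odd intersection number with $H-Q$.
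\end{itemize}
In all other cases it is of De Jonqui\`eres type.
\end{Theorem}

\begin{proof}
Write $\iota=\iota_Q$, $g=g(\iota)$ and $\Sigma=\sum_f(w_f-\eta_f)$.

\emph{Step 1: the genus.} The four points of $Z$ on a smooth fibre form an affine space over the 2-torsion points. The monodromy around $f$ acts on it by an affine map whose linear part has order $o_f$.

This map has a fixed point if and only if $\eta_f=0$. Indeed, a fixed point is a local section fixed by $\iota$, and the component it meets is invariant and of multiplicity one. Conversely, given such a component, take a local section through it as zero. Then $\iota(x)=a-x$, where the local section $a$ meets the identity component of the smooth part of $f$. This component is $\C^*$ or $\C$, and doubling is surjective and \'etale on it. So $a$ has a local half, which is fixed by $\iota$.

With a fixed point, the cycle type is $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$ for $o_f=1,2,3$. Without one, it is $(2,2)$ or $(4)$ for $o_f=1,2$, and $o_f=3$ is impossible. So the ramification of $Z$ over $f$ equals
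\[
o_f-1+2\eta_f=e_f-2(w_f-\eta_f).
\]
As $\sum e_f=12$, the Riemann--Hurwitz formula reads $2g-2c=-8+12-2\Sigma$. This is \eqref{genus}.

An involution of three components preserves one of them. So by Table~\ref{kod} all terms of $\Sigma$ are non-negative, and $\Sigma=0$ if and only if every reducible fibre has two components, exchanged by $\iota$. Let $\Theta$ be a component of a fibre with two components, and $S$ a section. Then $S+\iota(S)-D\in V$, and every element of $V$ meets $\Theta$ evenly. So the components are exchanged if and only if $D\cdot\Theta$ is odd. Thus (b) says that $M$ is odd and $\Sigma=0$.

\emph{Step 2: $Q$ is tangential.} Now $Z$ is the union of a section $S$ and a trisection $Z'$, and all $\eta_f$ vanish. If $\Sigma=0$, there is no reducible fibre and $D=2S+k\delta$. Then $-2M=4k-4$ and $M$ is even. So (b) does not occur here.

The trisection is irreducible if and only if $\Pic^0\cE$ has no point of order 2. Suppose $\Sigma\le1$. This means that there is no reducible fibre ($\Sigma=0$) or that (a) holds ($\Sigma=1$). The Mordell--Weil group is then the torsion-free lattice $E_8$, $E_7^*$ or $E_6^*$ \cite{OS}, so $c=2$ and $g=4-\Sigma\geq3$. A curve with maps of degrees 2 and 3 to $\PP^1$ is birational to a curve of bidegree $(2,3)$, and so has genus at most 2. Hence $Z'$ is not hyperelliptic, and the type is Bertini for $\Sigma=0$ and Geiser for $\Sigma=1$.

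Suppose $\Sigma\ge2$. Either $Z'$ is irreducible and $g\le2$, or all its components have degree at most 2 over the $C$-line. In both cases the type is De Jonqui\`eres.

\emph{Step 3: $Q$ is not tangential.} Now $Z$ is irreducible or is the union of two disjoint bisections $Z_1$, $Z_2$. In the second case adjunction gives $Z_i^2=2g(Z_i)\ge0$, and the Hodge index theorem forces $Z_1^2=Z_2^2=0$. So $g=0$ and $\Sigma=4$. In the first case $g=3-\Sigma$. Hence the type is De Jonqui\`eres when $\Sigma>0$. It remains to treat $\Sigma=0$, where $Z$ is irreducible of genus 3.

\emph{Step 4: the parity of $M$.} Choose a component $\Theta_f$ of each reducible fibre and write $D\cdot\Theta_f=2k_f+1$. The class $D'=D+\sum k_f\Theta_f+k\delta$ has degree one on both components of each reducible fibre, and
\[
D'^2=-2M+2\sum k_f(k_f+1)+4k.
\]
Choose $k$ such that $D'^2=2\epsilon$, where $\epsilon\in\{0,1\}$ is the parity of $M$.

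On $\cE$, the curve $Z$ is the ramification divisor of $|d|$, of class $2d$. So $Z-2D'\in V$. As $\iota$ preserves $Z$ and exchanges the components, $Z$ has degree two on each of them. Thus $Z-2D'$ is orthogonal to $V$, and is a multiple of $\delta$ by Zariski's lemma. Adjunction gives $Z^2=8$, whence
\[
Z=2D'+(1-\epsilon)\delta.
\]

Let $\epsilon=0$. Riemann--Roch gives $h^0(X,D')\ge2$, while $h^0(X,D'-Z)=0$ because $(D'-Z)\cdot\delta<0$. Since $D'\cdot Z=2$, the curve $Z$ is hyperelliptic, and the type is De Jonqui\`eres.

Let $\epsilon=1$. The class $R=D'-\delta$ has $R^2=-2$, $R\cdot\delta=2$ and $R\cdot Z=0$, and it is effective by Riemann--Roch. An irreducible curve $\Gamma$ with $\Gamma\cdot Z=0$ is not contained in a fibre, and has $\Gamma^2<0$ by the Hodge index theorem. By adjunction it is a section. Since $Z$ is nef, this applies to all components of $R$. So $R=S_1+S_2$, and $R^2=-2$ shows that the sections $S_1$, $S_2$ are distinct and disjoint.

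Contract them to get a surface $Y$. The pull-back of $-K_Y$ is $\delta+S_1+S_2=D'=Z/2$. Any $\Gamma$ as above has $\Gamma\cdot R=-1$, so it is $S_1$ or $S_2$. By Nakai's criterion, $Y$ is a del Pezzo surface of degree 2. The fibres become anticanonical curves of $Y$, on which $-K_Y$ has class $d$. So the Geiser involution of $Y$ acts on them by $x\mapsto d-x$, and it coincides with $\iota$.
\end{proof}

\begin{Corollary}\label{all}
Every birational involution of the plane is conjugate to a Manin involution $\iota_Q$.
\end{Corollary}

\begin{proof}
For De Jonqui\`eres involutions use Theorem~\ref{sing}. A Geiser or Bertini involution acts on each smooth anticanonical curve of its del Pezzo surface as a reflection $x\mapsto d-x$. A general pencil of such curves comes from a non-singular cubic pencil, and Lemma~\ref{dict} applies.
\end{proof}

Suppose now that there is no reducible fibre. Then the base points are distinct and $V=\Z\delta$. A class of degree one on the fibres has the form $S+k\delta$ with $S$ a section, and its square is $2k-1$. So, as in \cite{Man}, the involution curves correspond to the integer solutions, with $M\geq0$, of
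\begin{equation}\label{dioph}
\sum m_i=3M-1,\qquad \sum m_i^2=M^2+1.
\end{equation}
Define the \emph{parity set} $I(Q)=\{i\mid m_i\equiv M \bmod 2\}$. It is characterised by
\begin{equation}\label{par}
D\equiv\sum_{i\in I(Q)}E_i \pmod{2\Pic X+\Z\delta}.
\end{equation}

\begin{Corollary}\label{unnodal}
If there is no reducible fibre, then $\iota_Q$ has degree $3M+5$, and its type is given by Table~{\rm\ref{types}}. Involution curves with the same parity set give conjugate involutions.
\end{Corollary}

\begin{table}[h]\centering
\caption{Types for a pencil without reducible fibres.}\label{types}
\vspace{1ex}
\begin{tabular}{c|c|l|l}
\hline
$|I(Q)|$ & Number of sets & Type & A representative $Q$\\
\hline
0 & 1 & Bertini & quartic with a triple base point\\
2 & 36 & Geiser & line through two base points\\
4 & 126 & De Jonqui\`eres, $g=3$ & conic through five base points\\
6 & 84 & Geiser & cubic with one double and six simple base points\\
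8 & 9 & De Jonqui\`eres, $g=3$ & base point\\
\hline
\end{tabular}
\end{table}

\begin{proof}
By \eqref{par}, $|I(Q)|$ is even, $Q$ is tangential exactly when $I(Q)$ is empty, and $-2M=D^2\equiv-|I(Q)| \bmod 4$. Theorem~\ref{main} gives the types, and the representatives solve \eqref{dioph}. If $I(Q)=I(Q')$, then $d'-d=2p$ with $p\in\Pic^0\cE$, and translation by $p$ conjugates $\iota_Q$ to $\iota_{Q'}$.

Restriction to $\cE$ shows that $\iota_Q^*H=3D-H+n\delta$. From $(\iota_Q^*H)^2=1$ we get $n=2M+1$, and so $H\cdot\iota_Q^*H=3M+5$.
\end{proof}

\begin{Example}
In Section~\ref{ex} the reducible fibre contains $\Theta=H-E_3-E_4-E_5$. The quartic $B$ is tangential, so $\iota_B$ is of Geiser type by (a). Here $\iota_B^*H=3D-H-\Theta+9\delta$, the coefficients being fixed by $\iota_B^*H\cdot\Theta=1$ and $(\iota_B^*H)^2=1$. The degree is therefore 16, as reported in \cite{vdK}, instead of 17. The cubic involution curve of \cite{vdK}, with a double point at $b_0$ and simple points at $b_1,\dots,b_6$, gives a Geiser involution by (b). The switches $\iota_{b_0}$ and $\iota_{b_3}$ are of De Jonqui\`eres type, with $g=3$ and $g=2$.
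\end{Example}

\begin{Theorem}\label{256}
For a general cubic pencil, $\iota_Q$ and $\iota_{Q'}$ are conjugate if and only if $I(Q)=I(Q')$. So there are exactly $256$ conjugacy classes: one of Bertini type, $120$ of Geiser type and $135$ of De Jonqui\`eres type.
\end{Theorem}

\begin{proof}
By Corollary~\ref{unnodal} it suffices to separate two distinct non-empty sets $I$, $I'$ of even size. Let $U$ be the variety of ordered sets of nine distinct points that form the base locus of a cubic pencil. It is irreducible, being dominated by an open set of the variety of smooth cubics with eight marked points.

Fix classes $D$, $D'$ of degree 2 on the fibres, corresponding to $I$, $I'$ by \eqref{par}. On the smooth members of the pencils, the equations $2x=d$ and $2x=d'$ define \'etale covers of degree 4. This gives two smooth families of open curves $Z_\beta$, $Z'_\beta$, with $\beta\in U$, which have genus 3 for general $\beta$.

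The symmetric difference of $I$ and $I'$ has 2, 4, 6 or 8 elements, so more than two triples meet it in an odd number of elements. Choose such a triple $T$ whose complement is neither $I$ nor $I'$. We may assume that $|T\cap I|$ is odd and $|T\cap I'|$ is even. Let $\beta_0\in U$ be the pencil of Section~\ref{ex}, relabelled so that $T$ is the collinear triple, and put $\Theta=H-\sum_{i\in T}E_i$. Modulo $2$ and $\delta$ we have $\Theta\equiv\sum_{i\notin T}E_i$, so neither class is tangential at $\beta_0$. Moreover $D\cdot\Theta$ is odd and $D'\cdot\Theta$ is even. By Steps 1 and 3 above, $Z_{\beta_0}$ and $Z'_{\beta_0}$ are irreducible of genus 3 and 2.

Suppose that $Z_\beta$ and $Z'_\beta$ are birational for a Zariski dense set of $\beta$. Then the two maps to the moduli space of curves of genus 3 agree on a dense open set of $U$. Pull the families back to a smooth curve that maps to $U$, passes through $\beta_0$ and meets this open set. After a finite base change, the two resulting smooth surfaces are birational over that curve. Take a smooth surface, projective over the curve, that dominates completions of both. Its general fibre has genus 3, and a fibre over $\beta_0$ has components of geometric genus 3 and 2. This is impossible, since the geometric genera of the components of a fibre add up to at most the genus of the general fibre \cite[Section~III.11]{BHPV}. As there are finitely many pairs $I$, $I'$, the theorem follows.
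\end{proof}

In particular, pencils of rational curves as in \cite{AS,PSWZ} can produce at most 135 of the 256 classes.

\section{Measure preservation}

The expectation stated in \cite[Section~4]{vdK} holds, by the argument that is standard for QRT maps \cite{Dui}.

\begin{Proposition}
For every cubic pencil, singular or not, and every involution curve $Q$, the involution $\iota_Q$ is anti measure-preserving with density $1/F$.
\end{Proposition}

\begin{proof}
With $C=F/G$ we have $G\,{\rm d}C=(F_u-CG_u)\,{\rm d}u+(F_v-CG_v)\,{\rm d}v$. Hence
\[
\frac{{\rm d}u\wedge {\rm d}v}{F}=\frac{{\rm d}u}{F_v-CG_v}\wedge\frac{{\rm d}C}{C}.
\]
The first factor on the right is the translation-invariant differential on the smooth locus of $\cE$. The map $x\mapsto d-x$ changes its sign modulo ${\rm d}C$, and fixes $C$.
\end{proof}

\section{Integrable maps composed of two involutions}

In this section $\tau$ is a birational map of infinite order that preserves each member of a pencil of any degree, whose general member is irreducible. We write $t$ for the parameter and $K=\C(t)$. The invariants of $\tau$ form a field of transcendence degree one, and $K$ is algebraically closed in $\C(u,v)$. So $K$ is the whole field of invariants, and the pencil is determined by $\tau$. Its genus is 0 or 1, since curves of higher genus have finitely many automorphisms.

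In genus 0 the generic curve is $\PP^1_K$, by Tsen's theorem. Write a matrix of $\tau$ as a scalar plus a non-zero traceless matrix, and put the latter in companion form. This gives
\begin{equation}\label{g0}
\tau(t,s)=\Big(t,\frac{as+\Delta}{s+a}\Big),\qquad a,\Delta\in K,
\end{equation}
with fixed curve $s^2=\Delta$. Rescaling $s$ multiplies $\Delta$ by a square.

In genus 1 the pencil is birational to a Halphen pencil of some \emph{index} $m\ge1$ \cite[Section~5.6]{CD}. Let $X$ be the relatively minimal model. For $m=1$ it comes from a non-singular cubic pencil. For $m\ge2$ it has no section and has exactly one multiple fibre, of multiplicity $m$, and a $(-1)$-curve meets each fibre $m$ times. The generic fibre is a torsor under its Jacobian $E$, which is the generic fibre of a rational elliptic surface with a section. An automorphism of infinite order is a translation, so $\tau$ is given by a point $p\in E(K)$ of infinite order.

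\subsection{Maps conjugate to a Manin transformation}

\begin{Theorem}\label{manin}
The map $\tau$ is conjugate to a Manin transformation if and only if either the pencil has genus $1$ and index $1$, or it has genus $0$ and $\tau$ fixes no irrational curve pointwise.
\end{Theorem}

\begin{proof}
A conjugation carries the pencil of $\tau$ to the cubic pencil. In genus 1 the claim therefore follows from Lemma~\ref{dict}.

Consider a Manin transformation of a singular pencil. By Lemma~\ref{pgl}, a fixed curve not contained in a member lies on $\Phi_2=0$. This equation has degree at most one in $C$, so the curve is rational.

Conversely, suppose that the components of $s^2=\Delta$ in \eqref{g0} are rational. After rescaling $s$ and a M\"obius change of $t$, we have $\Delta=0$, $1$ or $t$. Put $s=v/u$ and take, respectively, the pencil
\[
v^2=tu^3,\qquad v^2=u^2+tu^3,\qquad v^2=tu^2+u^3.
\]
In each case $\Phi_2=v^2-\Delta u^2$, so $\tau$ is a translation by Lemma~\ref{pgl}. By Lemma~\ref{dict} it is a Manin transformation.
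\end{proof}

\begin{Example}
The map \eqref{g0} with $a=1$ and $\Delta=t^3+1$ has infinite order and fixes an elliptic curve. So it is not conjugate to any Manin transformation.
\end{Example}

\subsection{Maps that are compositions of two arbitrary involutions}

\begin{Theorem}\label{rev}
If the pencil has genus $0$, or genus $1$ and index $m\le2$, then $\tau$ is a composition of two birational involutions. If $m\ge3$, then $\tau$ is such a composition if and only if there is a parameter $t$, with the multiple fibre at $t=0$, for which
\begin{equation}\label{sym}
E:\ y^2=x^3+a_4(t^2)\,x+a_6(t^2),\qquad p=\big(\xi(t^2),\,t\,\zeta(t^2)\big).
\end{equation}
Here $a_4$, $a_6$ are polynomials of degrees at most $2$, $3$, the equation is minimal over $\C[t]$, and $\xi$, $\zeta$ are rational functions.
\end{Theorem}

We need the following results of Ogg and Shafarevich \cite[Sections~5.4 and~5.6]{CD}. Let $E$ be the generic fibre of a rational elliptic surface with a section, and let $K_\nu$ be the completion of $K$ at $\nu\in\PP^1$.
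\begin{itemize}\itemsep=0pt
\item[(i)] The map $H^1(K,E)\to\bigoplus_\nu H^1(K_\nu,E)$, $\alpha\mapsto(\alpha_\nu)$, is bijective.
\item[(ii)] $H^1(K_\nu,E)\cong(\mathbb{Q}/\Z)^b$, where $b=2,1,0$ for good, multiplicative and additive reduction.
\item[(iii)] The order of $\alpha_\nu$ is the multiplicity of the fibre over $\nu$ in the minimal model of the torsor $\alpha$. This model is rational if and only if at most one $\alpha_\nu$ is non-zero.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{rev}]
The map $\tau$ is a composition of two involutions if and only if $\sigma\tau\sigma=\tau^{-1}$ for some involution $\sigma$. For \eqref{g0} take $\sigma(t,s)=(t,-s)$. For $m\le2$ a $(-1)$-curve, doubled if $m=1$, gives a class $d$ of degree 2 on the generic fibre, and we take $\sigma(x)=d-x$.

Let $m\geq3$. Place the multiple fibre at $t=0$, and let $\alpha$ be the class of the generic fibre of $X$. Then $\alpha_0$ has order $m$, and the other $\alpha_\nu$ vanish. In particular, $E$ has good or multiplicative reduction at $0$.

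We begin with an observation. Suppose that $E$ has an equation as in \eqref{sym}. The same equation defines a curve $E'$ over $K'=\C(t^2)$, with the same reduction at $0$. Then the restriction map
\begin{equation}\label{res}
H^1(K'_0,E')\longrightarrow H^1(K_0,E)
\end{equation}
is surjective. Indeed, by (ii) both groups are $(\mathbb{Q}/\Z)^b$ with the same $b$. The kernel is killed by $[K_0:K_0']=2$, so it is finite. The image is therefore a subgroup isomorphic to $(\mathbb{Q}/\Z)^b$, and counting $n$-torsion points for each $n$ shows that it is everything.

\emph{Necessity.} A reversing involution $\sigma$ preserves the field of invariants of $\tau$. So it is an automorphism of $X$ that permutes the fibres and preserves the multiple one. Choose $t$ such that $\sigma$ acts by $t\mapsto\varepsilon t$, with $\varepsilon=\pm1$. Take a Weierstrass equation $y^2=x^3+A_4(t)x+A_6(t)$ for $E$ that is minimal over $\C[t]$; then $\deg A_k\le k$.

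By functoriality, $\sigma$ induces an automorphism $\sigma_E$ of the Jacobian surface that preserves the zero section and satisfies
\[
\sigma_E^2={\rm id},\qquad \sigma_E(p)=-p,\qquad \sigma_E(\alpha)=\alpha.
\]
A minimal equation is unique up to constant scaling, so $\sigma_E(t,x,y)=(\varepsilon t,\lambda^2x,\lambda^3y)$ with $\lambda\in\C^*$. From $\sigma_E^2={\rm id}$ we get $\lambda=\pm1$. Hence $\rho(t,x,y)=(\varepsilon t,x,y)$ is an automorphism too, and $\sigma_E$ is $\rho$ followed by multiplication by $\lambda$.

The map $\rho$ acts trivially on $H^1(K_0,E)$. This is clear if $\varepsilon=1$. If $\varepsilon=-1$, then $A_4$ and $A_6$ are even, and $\rho$ is the Galois involution of $K/K'$. It fixes the image of \eqref{res}, which is the whole group. Thus $\alpha_0=\lambda\alpha_0$, and $m\ge3$ forces $\lambda=1$. So $\rho(p)=-p$. As $p$ has infinite order, we must have $\varepsilon=-1$, and the coordinates of $p$ are even and odd in $t$, respectively. This is \eqref{sym}.

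\emph{Sufficiency.} Assume \eqref{sym}. The minimal model of $E'$ is not a product, since that of $E$ is not. By the bounds on the degrees it is a rational elliptic surface. Lift $\alpha_0$ to $\alpha_0'$ by \eqref{res}. By (i) for $E'$, there is a class $\alpha'\in H^1(K',E')$ with component $\alpha'_0$ at $0$ and no other component. By (i) for $E$, its restriction to $K$ is $\alpha$.

So the generic fibre of $X$ is obtained by base change from a torsor over $K'$. The Galois involution of $K/K'$ then acts as a birational involution $\sigma$ of $X$. The map $\sigma\tau\sigma$ is the translation by the Galois conjugate of $p$, which is $-p$.
\end{proof}

\begin{Example}
Both alternatives occur for every $m\ge3$. Take
\[
E:\ y^2=x^3+x+t^2,\qquad p=(0,t).
\]
At $t=1$ the point $2p$ has $x=1/4$, so $p$ has infinite order by the Nagell--Lutz theorem. The singular fibres are four of type ${\rm I}_1$, at $27t^4=-4$, and one of type ${\rm IV}^*$, at infinity. Choose any other value $t_0$. By (i)--(iii) there is a torsor whose minimal model is rational and has a fibre of multiplicity $m$ at $t_0$. Translation by $p$ defines a birational map $\tau$ of the plane that preserves each curve of a Halphen pencil. It is also measure-preserving, since it preserves the wedge product of ${\rm d}t$ with an invariant differential of the generic fibre.

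For $t_0=0$, Theorem~\ref{rev} shows that $\tau$ is a composition of two involutions. For $t_0\ne0$ it is not. Otherwise a non-trivial M\"obius involution would fix $t_0$ and $\infty$ and permute the roots of $27t^4=-4$. The only one with the last two properties is $t\mapsto-t$.
\end{Example}

Thus the statement of \cite{vdK} recalled in the introduction needs a hypothesis. The existence of a section, which makes the generic curve of genus 1 an elliptic curve as in \cite{JRV}, is enough.

\appendix
\section{The number of involution curves of given degree}\label{count}

A \emph{class} of involution curves is a degree together with multiplicities at the base points, up to permutation of the simple base points.

\subsection*{Counting classes for singular pencils}

\begin{Proposition}
Let $P(C)$ have a double base point $b_0$ and five distinct simple base points, no three of them collinear. For each $M\ge1$ there are exactly two classes of involution curves of degree $M$, one for each $k\in\{0,\dots,5\}$ with $k\equiv1-M \bmod 3$. With $n=(M-1+k)/3$, the multiplicity is $M-n$ at $b_0$, $n-1$ at $k$ of the simple base points, and $n$ at the others.
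\end{Proposition}

\begin{proof}
By B\'ezout's theorem, no line contains $b_0$ and two other base points, and no conic contains all six. So blowing them up gives a smooth cubic surface, with fibre class $\varphi=3H-2E_0-E_1-\dots-E_5$.

Let $Q=MH-\sum m_iE_i$ be an involution curve, and put $n=M-m_0$. For $i\geq1$ the line $H-E_0-E_i$ is a component of a fibre, so its intersection number $n-m_i$ with $Q$ is 0 or 1. If the value 1 occurs $k$ times, then $Q\cdot\varphi=1$ reads $M-3n+k=1$. This leaves only the stated classes.

For existence, note that increasing $M$ by 3 with $k$ fixed adds $\varphi$. For $k=0,\dots,5$ the first classes are
\begin{gather*}
H-E_0,\qquad E_1,\qquad 2H-E_0-E_1-E_2-E_3,\qquad H-E_1-E_2,\\
3H-E_0-2E_1-E_2-\dots-E_5,\qquad 2H-E_1-\dots-E_5.
\end{gather*}
Each is the class of a line or a conic on the cubic surface. Adding a positive multiple of $\varphi$ gives a nef class of positive square. On a cubic surface such a class contains an irreducible curve \cite[Exercise~V.4.8]{Har}.
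\end{proof}

\subsection*{Counting classes for non-singular pencils}

Irreducible involution curves must satisfy both equations \eqref{dioph}. This rules out some entries in the lists of \cite[Appendix~B]{vdK}, such as quartics with only two double points. The number of classes nevertheless grows faster than was suggested there.

\begin{Proposition}
For a non-singular pencil without reducible fibres, the number of classes of involution curves of degree $M$ is
\[
\frac{\sigma_3(3M+4)}{9\cdot 9!}+O\big(M^{5/2}\big),\qquad \sigma_3(n)=\sum_{j\mid n}j^3.
\]
In particular, it lies between two positive multiples of $M^3$ for large $M$.
\end{Proposition}

\begin{proof}
With the sign of the intersection form reversed, $L=\delta^\perp/\Z\delta$ is the lattice $E_8$. The map $Q\mapsto z=3Q-H$ is a bijection from the sections onto a coset of $3L$ in $L$, and $|z|^2=6M+8$. So we count the vectors with $|z|^2/2=n:=3M+4$ in this coset.

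All of $L$ contains $240\sigma_3(n)$ such vectors. They lie in the cosets on which $|z|^2/2\equiv1 \bmod 3$. The quadratic space $L/3L$ is split, so there are $3^7-3^3=2160$ of these cosets. By Witt's theorem the isometries of $L/3L$ permute them transitively.

The theta series $\theta_\mu$ of the cosets $\mu$ are modular forms of weight 4, and ${\rm SL}_2(\Z)$ acts on the vector $(\theta_\mu)$ by matrices that depend only on the quadratic space $L/3L$ \cite[Chapter~10]{Iwa}. For an isometry $\gamma$, the vector $(\theta_\mu-\theta_{\gamma\mu})$ transforms by the same matrices and has no constant term. So its entries are cusp forms, and their coefficients are $O(n^2)$ by Hecke's bound. Each of the 2160 cosets therefore contains $\sigma_3(n)/9+O(n^2)$ of the vectors.

If $m_i=m_j$, then $z$ is orthogonal to $E_i-E_j$. A positive definite lattice of rank 7 has $O(n^{5/2})$ vectors of norm $2n$ \cite[Chapter~11]{Iwa}. The symmetric group on the nine base points acts freely on the remaining solutions, which gives the formula. Finally $n^3\le\sigma_3(n)<2n^3$.
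\end{proof}

The theta series of this coset, which counts the curves before dividing by permutations, is known in closed form from mirror symmetry \cite{Zag}. We have not used that formula.

\end{document}
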